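\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcounter{Remark}
\newenvironment{remark}{\par\medskip\refstepcounter{Remark}\noindent{\sc Remark} \arabic{Remark}: }{\par\medskip}
\newcommand\proof{\noindent{\sc Proof. }}
\newcommand\qed{\hfill\rule{1.2mm}{2.8mm}\par\medskip}
\newcommand\reals{{\mathbb R}}
\newcommand\ints{{\mathbb Z}}
\newcommand\eps{\varepsilon}
\newcommand\bfa{{\bf a}}\newcommand\bfu{{\bf u}}\newcommand\bfw{{\bf w}}
\newcommand\bfx{{\bf x}}\newcommand\bfy{{\bf y}}\newcommand\bfz{{\bf z}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Dimension-free bounds for Gaussian noise modulo a lattice:\\ mixing times and lattice decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

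\begin{abstract}
We prove that the uniform mixing time of Brownian motion on any flat torus is at most four times its $L^1$ mixing time. This answers a question of Saloff-Coste. We also obtain a dimension-free comparison for all compact manifolds of nonnegative Ricci curvature, and we prove Loeliger's conjecture on the largest rate of lattice decoding for all signal-to-noise ratios $A\ge4$.
\end{abstract}

\section{Introduction}\label{sect:intro}

Gaussian noise reduced modulo a lattice $\Lambda\subset\reals^n$ is studied in coding theory, in cryptography and in probability. Weak noise can be recovered from its residue, which is the task of a lattice decoder. Strong noise leaves a residue that is almost uniform on the torus $\reals^n/\Lambda$. In both regimes the distance distribution of $\Lambda$ gives a simple sufficient condition, by the union bound in the first and by Poisson summation in the second. It is less clear how far these conditions are from being necessary when $n$ is large. We consider two questions of this kind.

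To state the first one, let $\varphi_t$ be the density of the Gaussian law $\gamma_t=N(0,tI_n)$ and let $v$ be the covolume of $\Lambda$. With respect to the uniform probability measure $\mu$ on the torus, the reduced noise has density
\begin{equation}\label{eq:p}
p_t(\bfy)=v\sum_{\bfa\in\Lambda}\varphi_t(\bfy-\bfa).
\end{equation}
This is the law of Brownian motion on the torus at time $t$. For $j=1,\infty$ put
\[
d_j(t)=\|p_t-1\|_{L^j(\mu)},\qquad \tau_j(\eps)=\inf\{t>0:\ d_j(t)\le\eps\}.
\]
Clearly $\tau_1\le\tau_\infty$. The time $\tau_\infty$ is read off directly from the distance distribution, whereas $\tau_1$ refers to total variation and has no such formula. Saloff-Coste \cite{sal10} asked whether the two times agree up to a constant factor that depends neither on the lattice nor on the dimension. Dadush and Regev \cite{dad16} showed that their reverse Minkowski conjecture gives a factor polylogarithmic in $n$, and that conjecture was proved by Regev and Stephens-Davidowitz \cite{reg24}. We know of no better earlier estimate.

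The second question concerns the Gaussian channel with signal-to-noise ratio $A$. Lattice codes reach the capacity $\frac12\ln(1+A)$ if the decoder looks for the nearest codeword \cite{urb98}. If it looks for the nearest point of the whole lattice, they are known to reach $\frac12\ln A$ \cite{deb75,pol94,loe97}, and Loeliger \cite{loe97} conjectured that no higher rate is possible. Erez and Zamir \cite{ere04} later recovered the full capacity by rescaling the received vector before decoding. Their result does not decide the conjecture for the original decoding rule.

Our approach resembles Barg's derivation of Shannon's error bounds \cite{bar04}. He fixes the weight of the noise, computes the part of the noise sphere that the transmitted vector shares with one neighbor, and sums over the distance distribution. He singles out the distance at which the neighbors cover the whole sphere, the Elias angle, and notes that the same calculation read backwards limits the size of a code. We also sum overlaps, but we keep track of where they lie and not only of their size. The overlap of two Gaussian clouds is a Gaussian cloud of half the variance about their midpoint. Hence the sum of overlaps over the distance distribution is itself a noise distribution with a random center. If that noise is spread over the torus, the sum cannot be large. The algebraic identity involved is classical; it was used for other purposes in \cite{agg15,reg17}.

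In Sect.~\ref{sect:flat} we prove that $\tau_\infty\le4\tau_1$ for every flat torus. In Sect.~\ref{sect:decoding} we deduce Loeliger's conjecture for $A\ge4$, together with the second term of the asymptotics and the error exponent at high rates. The conjecture is false for $A<e$, and we leave it undecided for $e\le A<4$. In Sect.~\ref{sect:curved} we treat manifolds of nonnegative curvature, where a logarithmic Sobolev inequality takes the place of the midpoint identity. Section~\ref{sect:related} shows that the leading constant obtained there is optimal and gives an application to infinite-dimensional groups.

\section{The flat case}\label{sect:flat}

Let $\Lambda^\ast$ be the dual lattice. By Poisson summation,
\begin{equation}\label{eq:poisson}
p_t(\bfy)=\sum_{\bfw\in\Lambda^\ast}e^{-2\pi^2t\|\bfw\|^2}\cos2\pi\langle\bfw,\bfy\rangle .
\end{equation}
Therefore $p_t(\bfy)\le p_t(0)$, the function $t\mapsto p_t(0)$ is decreasing, and $d_\infty(t)=p_t(0)-1$. The earlier result mentioned above is the following. We quote it for comparison only.

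\begin{theorem}\label{thm:old}{\rm\cite{dad16,reg24}}
There is an absolute constant $c$ such that every flat torus of dimension $n\ge2$ satisfies $\tau_\infty(1/4)\le c(\log_2 n)^c\,\tau_1(1/4)$.
\end{theorem}

Our main result removes the dependence on $n$.

\begin{theorem}\label{thm:flat}
For every lattice $\Lambda\subset\reals^n$ and every $t>0$,
\begin{equation}\label{eq:main}
p_{4t}(0)\le\Big(\int\sqrt{p_t}\,d\mu\Big)^{-2}\le\Big(1-\frac{d_1(t)}2\Big)^{-2}.
\end{equation}
Moreover, for $0<\eps\le\sqrt2-1$,
\begin{equation}\label{eq:four}
\tau_1(\eps)\le\tau_\infty(\eps)\le4\tau_1(\eps).
\end{equation}
\end{theorem}

We first compute the sum of overlaps.

\begin{lemma}\label{lemma:midpoint}
Let $K=p_{4t}(0)$, and let $\pi(\bfx)=v\varphi_{4t}(\bfx)/K$ for $\bfx\in\Lambda$. Then $\pi$ is a probability distribution on $\Lambda$, and
\begin{equation}\label{eq:midpoint}
p_{2t}(\bfy)^2=K\sum_{\bfx\in\Lambda}\pi(\bfx)\,p_t(\bfy-\bfx/2).
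\end{equation}
\end{lemma}

\proof The first claim is (\ref{eq:p}) at $\bfy=0$. By the parallelogram law,
\[
\|\bfy-\bfa\|^2+\|\bfy-\bfa-\bfx\|^2=2\|\bfy-\bfa-\bfx/2\|^2+\|\bfx\|^2/2 .
\]
Since $(4\pi t)^2=8\pi t\cdot2\pi t$, it follows that
\[
\varphi_{2t}(\bfy-\bfa)\,\varphi_{2t}(\bfy-\bfa-\bfx)=\varphi_{4t}(\bfx)\,\varphi_t(\bfy-\bfa-\bfx/2).
\]
Multiply by $v^2$ and sum over $\bfa,\bfx\in\Lambda$. \qed

\noindent{\sc Proof of Theorem \ref{thm:flat}.}
Take square roots in (\ref{eq:midpoint}). By concavity,
\[
p_{2t}(\bfy)\ge\sqrt K\sum_{\bfx\in\Lambda}\pi(\bfx)\sqrt{p_t(\bfy-\bfx/2)} .
\]
Integrating over the torus and using translation invariance, we obtain $1\ge\sqrt K\int\sqrt{p_t}\,d\mu$. Also $\int\sqrt{p_t}\,d\mu\ge\int\min(p_t,1)\,d\mu=1-d_1(t)/2$. This proves (\ref{eq:main}).

To have the same $\eps$ on both sides of (\ref{eq:four}) we argue a little more carefully. Suppose that $d_1(t)\le\eps$ and write $p=p_{2t}$. By the lemma, $p^2/K$ is a mixture of translates of $p_t$, so
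\[
\int\min(p^2/K,1)\,d\mu\ge1-\eps/2 .
\]
The function $p-1$ is the convolution of $p_t-1$ with itself, so
\[
\int(p-1)_+\,d\mu=\int(1-p)_+\,d\mu\le\eps^2/2 .
\]
Recall that $K\ge1$. Checking the three ranges $p\le1$, $1\le p\le\sqrt K$ and $p\ge\sqrt K$, we find that
\[
\min\Big(\frac{p^2}K,1\Big)\le\frac1K+\frac{\sqrt K+1}K(p-1)_+-\frac1K(1-p)_+ .
\]
Integration gives $1-\eps/2\le1/K+\eps^2/2$. Hence
\[
\frac1K\ge1-\frac{\eps(1+\eps)}2\ge\frac1{1+\eps},
\]
where the last step is equivalent to $(1+\eps)^2\le2$. Thus $d_\infty(4t)=K-1\le\eps$. \qed

\begin{remark}
Lemma \ref{lemma:midpoint} is an exact form of the Elias configuration of \cite{bar04}. For large $n$, noise of variance $2t$ lies near a sphere of radius $\sqrt{2nt}$. In Euclidean space the Elias distance for this radius is $\sqrt{4nt}$, the distance at which the radii drawn to a common point of two spheres are orthogonal. The two spheres then meet in a sphere of radius $\sqrt{nt}$. These three lengths correspond to the three variances in (\ref{eq:midpoint}).
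\end{remark}

\begin{remark}\label{remark:e}
The constant $4$ in (\ref{eq:four}) cannot be replaced by a number smaller than $e$. This follows from the known behavior of random lattices, see e.g.\ \cite{deb23}; a proof is included in the appendix. We do not know where in $[e,4]$ the best constant for flat tori lies.
\end{remark}

\begin{remark}
By (\ref{eq:poisson}), the smoothing parameter $\eta_\eps(\Lambda)$ of Micciancio and Regev \cite{mic07} equals $\sqrt{2\pi\tau_\infty(\eps)}$. If it is defined through the $L^1$ distance instead, then by (\ref{eq:four}) it decreases by a factor of at most $2$, whatever the lattice.
\end{remark}

\section{Related results: Lattice decoding}\label{sect:decoding}

A {\em lattice code} is a finite subset $C$ of a coset $\Lambda+\bfu$. Its {\em energy} is $|C|^{-1}\sum_{\bfx\in C}\|\bfx\|^2$. The channel adds a vector $\bfz$ with law $\gamma_1$, and the {\em lattice decoder} returns the point of $\Lambda+\bfu$ nearest to the received vector, whether or not this point lies in $C$. The error probability is therefore $P_e=1-\gamma_1(V)$, where $V$ is the Voronoi cell of $\Lambda$. Let $M(n,A,\eps)$ be the largest size of a lattice code in $\reals^n$ with energy at most $nA$ and $P_e\le\eps$. Let $Q$ denote the tail function of the standard normal law.

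\begin{theorem}\label{thm:decoding}
Let $0<\eps<1$ and $A>0$ be fixed, and let $n\to\infty$.

{\rm(a)} If $A\ge4$, then
\[
\ln M(n,A,\eps)=\frac n2\ln A-\sqrt{\frac n2}\,Q^{-1}(\eps)+O(\ln n).
\]

{\rm(b)} If $A<4$, then
\[
R_0(A)-o(1)\le\frac1n\ln M(n,A,\eps)\le\ln\Big(1+\frac A4\Big)+o(1),
\]
where $R_0(A)=A/(2e)$ for $A\le e$ and $R_0(A)=\frac12\ln A$ for $A\ge e$.

{\rm(c)} Let $R\ge\ln2$ be such that $\sigma^2:=Ae^{-2R}$ lies in $(1,2]$. Then the least error probability of a lattice code with at least $e^{nR}$ points and energy at most $nA$ is
\[
\exp\Big(-\frac n2(\sigma^2-1-\ln\sigma^2)+o(n)\Big).
\]
\end{theorem}

The converse bounds are the new part. The codes come from the usual averaging argument \cite{pol94,loe97}. The second term in (a) and the exponent in (c) are those found for infinite constellations in \cite{ing13} and \cite{pol94}. The converses in those papers bound the density of the constellation. This does not suffice here, because a particular ball may hold exponentially more lattice points than its volume suggests.

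We describe the distance distribution of $\Lambda$ by the series
\[
\Theta(s)=\sum_{\bfx\in\Lambda}e^{-\|\bfx\|^2/2s}=v^{-1}(2\pi s)^{n/2}p_s(0),
\]
and we write $B_r$ for the ball of radius $r$ about the origin. We need three lemmas.

\begin{lemma}\label{lemma:voronoi}
For every lattice and every $s>0$ we have $\Theta(2s)\le\gamma_s(V)^{-2}$.
\end{lemma}

\proof Put $t=s/2$. We have $p_t\ge v\varphi_t$ and $\sqrt{\varphi_t}=(8\pi t)^{n/4}\varphi_{2t}$. Since $V$ is a fundamental domain of volume $v$,
\[
\int\sqrt{p_t}\,d\mu\ge v^{-1/2}\int_V\sqrt{\varphi_t(\bfy)}\,d\bfy=v^{-1/2}(8\pi t)^{n/4}\gamma_s(V).
\]
Substitute this and $p_{4t}(0)=v(8\pi t)^{-n/2}\Theta(2s)$ into (\ref{eq:main}). \qed

Define the continuous increasing function
\[
\psi(u)=\begin{cases}1+u^2/4,&0\le u\le2,\\ u,&u\ge2.\end{cases}
\]

\begin{lemma}\label{lemma:count}
Let $C$ be a lattice code of energy at most $\rho^2$. Suppose that $r>0$ satisfies $\gamma_1(V)\ge\gamma_1(B_r)$ and $r^2+\min(r^2,\rho^2/4)\ge n$. Then
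\[
|C|\le5n\,\psi(\rho/r)^n .
\]
\end{lemma}

\proof Put $s=(r^2+\min(r^2,\rho^2/4))/n\ge1$. The ratio $\varphi_s/\varphi_1$ is a nondecreasing function of the norm. If $c$ is its value on the boundary of $B_r$, then
\[
\gamma_s(V\setminus B_r)\ge c\,\gamma_1(V\setminus B_r)\ge c\,\gamma_1(B_r\setminus V)\ge\gamma_s(B_r\setminus V).
\]
Hence $\gamma_s(V)\ge\gamma_s(B_r)\ge\vol(B_r)(2\pi s)^{-n/2}e^{-r^2/2s}$. Stirling's formula gives
\[
\Gamma(n/2+1)^2\le\pi ne^{1/(3n)}\Big(\frac n{2e}\Big)^n\le5n\Big(\frac n{2e}\Big)^n,
\]
so Lemma \ref{lemma:voronoi} yields
\begin{equation}\label{eq:theta}
\Theta(2s)\le5n\Big(\frac{ns}{er^2}\Big)^ne^{r^2/s}.
\end{equation}
On the other hand, Jensen's inequality and the bound $p_S(\bfu)\le p_S(0)$ show that for every $S>0$
\begin{equation}\label{eq:count}
|C|\,e^{-\rho^2/2S}\le\sum_{\bfx\in\Lambda+\bfu}e^{-\|\bfx\|^2/2S}\le\Theta(S).
\end{equation}
There are two cases.

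1. $\rho\le2r$. Here $ns=r^2+\rho^2/4$. Taking $S=2s$ in (\ref{eq:count}) and using (\ref{eq:theta}), we obtain $|C|\le5n(ns/r^2)^n=5n\,\psi(\rho/r)^n$.

2. $\rho>2r$. Here $ns=2r^2$, and (\ref{eq:theta}) reads $\Theta(2s)\le5n\,2^ne^{-n/2}$. Take $S=\rho^2/n>2s$. Since $p_S(0)\le p_{2s}(0)$, we have $\Theta(S)\le(\rho/2r)^n\Theta(2s)$. Now (\ref{eq:count}) gives $|C|\le5n(\rho/r)^n$. \qed

The third lemma is known. Its short proof is recalled in the appendix.

\begin{lemma}\label{lemma:random}{\rm\cite{pol94,loe97}}
For $n\ge2$ and $r,\rho>0$ there is a lattice code $C\subset B_\rho$ with $|C|\ge(\rho/r)^n$ and $P_e\le{\sf E}\min\big(1,(\|\bfz\|/r)^n\big)$.
\end{lemma}

\noindent{\sc Proof of Theorem \ref{thm:decoding}.}
Let $\rho^2=nA$, and define $r_\eps$ by $\gamma_1(B_{r_\eps})=1-\eps$. By the Berry--Esseen theorem, both $r_\eps^2$ and $r_{\eps-1/n}^2$ equal $n+\sqrt{2n}\,Q^{-1}(\eps)+O(1)$. For either radius $r$ we therefore have
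\begin{equation}\label{eq:expansion}
n\ln(\rho/r)=\frac n2\ln A-\sqrt{\frac n2}\,Q^{-1}(\eps)+O(1).
\end{equation}

For large $n$, Lemma \ref{lemma:count} applies with $r=r_\eps$. This gives the upper bound in (b), and the upper bound in (a) for $A>4$. If $A=4$, then $u=\rho/r_\eps=2+O(n^{-1/2})$ and $\psi(u)\le u+(1-u/2)^2=u+O(1/n)$. So the upper bound in (a) holds in this case too.

Next apply Lemma \ref{lemma:random} with $r=n^{1/n}r_{\eps-1/n}$. Splitting the expectation according to whether $\|\bfz\|$ exceeds $r_{\eps-1/n}$, we get $P_e\le(\eps-1/n)+1/n=\eps$. The code has at least $(\rho/r_{\eps-1/n})^n/n$ points. By (\ref{eq:expansion}), the lower bound in (a) holds for every $A>0$. This also proves the lower bound in (b) for $A\ge e$.

For $A<e$ let $k=\lfloor nA/e\rfloor$. By what was just shown, there is a lattice code in $\reals^k$ with energy at most $ke\le nA$, error probability at most $\eps/2$, and at least $e^{k/2-o(k)}$ points. Append $n-k$ zeros to its codewords and replace its lattice $\Lambda$ by $\Lambda\oplus b\ints^{n-k}$. For large $b$ the error probability is at most $\eps$. This completes (b).

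To prove (c), fix $\sigma'>\sigma$. Then $\psi(\sqrt A/\sigma')<\psi(e^R)=e^R$. By Lemma \ref{lemma:count}, for large $n$ a code with at least $e^{nR}$ points must have $P_e>\Pr(\|\bfz\|^2>n\sigma'^2)$. Cram\'er's theorem and the limit $\sigma'\to\sigma$ give the required lower bound on $P_e$. In the other direction, apply Lemma \ref{lemma:random} with $r^2=n\sigma^2$ and put $\theta=\sigma^2-1\in(0,1]$. Then $|C|\ge e^{nR}$, and by Stirling's formula
\[
P_e\le{\sf E}\Big(\frac{\|\bfz\|}r\Big)^{\theta n}
=\Big(\frac2{n\sigma^2}\Big)^{\theta n/2}\frac{\Gamma(\sigma^2n/2)}{\Gamma(n/2)}
=e^{-\frac n2(\sigma^2-1-\ln\sigma^2)+o(n)} .
\]
\qed

\begin{remark}
Part (a) proves Loeliger's conjecture, with a strong converse, from $A=4$ (about $6$ dB) upward. For $A<e$ the conjecture fails by the elementary device of leaving coordinates unused, since $A/(2e)>\max(0,\frac12\ln A)$. The two bounds in (b) differ by less than $0.043$ nats. As $(1+A/4)^2<1+A$ for $0<A\le4$, lattice decoding without rescaling falls short of the channel capacity at every signal-to-noise ratio.
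\end{remark}

\begin{remark}
The union bound gives $1-\gamma_s(V)\le\Theta(4s)-1$. In the opposite direction, Chung, Dadush, Liu and Peikert \cite{chu13} proved that $\gamma_s(V)\le\Theta(s)^{-1}$. The arguments of $\Theta$ in these two estimates differ by a factor of $4$. Lemma \ref{lemma:voronoi} reduces this factor to $2$.
\end{remark}

\section{Curved spaces}\label{sect:curved}

Let $X$ be a compact connected Riemannian manifold, either without boundary or with a smooth convex boundary. Let $W$ be a smooth function such that $\mu=e^{-W}\vol$ is a probability measure, and assume that
\begin{equation}\label{eq:curv}
{\rm Ric}+\nabla^2W\ge\kappa\ge0 .
\end{equation}
Flat tori and compact Lie groups with a bi-invariant metric are examples with constant $W$. Consider the diffusion with generator $\frac12(\Delta-\nabla W\cdot\nabla)$, reflected at the boundary. Its transition density $p_t(x,y)$ with respect to $\mu$ is smooth, positive and symmetric. We put $d_j(t)=\max_x\|p_t(x,\cdot)-1\|_{L^j(\mu)}$ and define $\tau_j(\eps)$ as before. Let $\lambda$ be the spectral gap of the generator, and let
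\[
b(t)=\frac{e^{\kappa t}-1}\kappa,\qquad c(t)=\frac{b(t)}{b'(t)}=\frac{1-e^{-\kappa t}}\kappa,
\]
with $b(t)=c(t)=t$ if $\kappa=0$.

\begin{theorem}\label{thm:curved}
Let $t,T>0$ be such that $q:=2b(t)/b(T/2)<1$. Then
\begin{equation}\label{eq:curved}
1+d_\infty(T)\le\Big(1-\frac{d_1(t)}2\Big)^{-1/(1-q)} .
\end{equation}
In particular, {\rm(\ref{eq:curved})} holds with $q=4t/T$ for every $T>4t$. For $0<\eps\le1/4$, writing $\tau_j=\tau_j(\eps)$, we have
\begin{align}
\tau_\infty&\le6\tau_1,\label{eq:six}\\
\tau_\infty&\le4\tau_1+2\sqrt{\tau_1/\lambda}+\lambda^{-1}\ln(2/\eps),\label{eq:gap}\\
\tau_\infty&\le2\tau_1+4/\kappa\qquad(\kappa>0).\label{eq:positive}
\end{align}
\end{theorem}

The curvature assumption is used only through the local logarithmic Sobolev inequality, which we state in our normalization of time.

\begin{lemma}\label{lemma:lsi}{\rm(\cite[Thm.~5.5.2]{bak14}; for a convex boundary, \cite[Ch.~3]{wan14})}
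Assume {\rm(\ref{eq:curv})}, and let $p=p_s(x,\cdot)$. Every smooth positive function $g$ with $\int g^2p\,d\mu=1$ satisfies
\[
\int g^2\ln(g^2)\,p\,d\mu\le2c(s)\int|\nabla g|^2p\,d\mu .
\]
\end{lemma}

Fix $x\in X$ and consider the R\'enyi divergences
\[
D(q,s)=\frac{N(q,s)}{q-1},\qquad N(q,s)=\ln\int p_s(x,y)^q\,d\mu(y)\qquad(q,s>0).
\]
Since $N$ is smooth and $N(1,s)=0$, the function $D$ extends smoothly to $q=1$. The next lemma uses Gross's method \cite{gro75} of varying the order and the time together. Applying a local functional inequality to the heat kernel itself is also the idea behind Salez's cutoff theorem \cite{sal25}.

\begin{lemma}\label{lemma:monotone}
Let $\beta>0$, and define $s(q)$ by $b(s(q))=\beta q$. Then $D(q,s(q))$ is nonincreasing in $q\in(0,\infty)$.
\end{lemma}

\proof Let $q\ne1$ and $p=p_s(x,\cdot)$. Let $\nu$ be the probability measure $e^{-N}p^q\mu$, and put $J=\int|\nabla\ln p|^2\,d\nu$. The heat equation and integration by parts give $\partial_sN=-\frac12q(q-1)J$. There is no boundary term, by the Neumann condition. Thus
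\[
\partial_sD=-qJ/2 .
\]
Next let $g^2=e^{-N}p^{q-1}$, so that $g^2p\mu=\nu$. Since $\partial_qN=\int\ln p\,d\nu$, Lemma \ref{lemma:lsi} gives
\[
(q-1)^2\partial_qD=(q-1)\partial_qN-N=\int\ln(g^2)\,d\nu\le\frac{c(s)}2(q-1)^2J .
\]
Finally, $s'(q)=\beta/b'(s)=c(s)/q$. Hence
\[
\frac d{dq}D(q,s(q))\le\frac{c(s)J}2-\frac{c(s)}q\cdot\frac{qJ}2=0 .
\]
\qed

\noindent{\sc Proof of Theorem \ref{thm:curved}.}
Take $\beta=b(T/2)/2$, so that $s(2)=T/2$ and $s(q)=t$. By the semigroup property and Lemma \ref{lemma:monotone},
\[
\ln p_T(x,x)=D(2,T/2)\le D(q,t)=-\frac1{1-q}\ln\int p_t(x,y)^q\,d\mu(y).
\]
For $q<1$ we have $p^q\ge\min(p,1)$, so the last integral is at least $1-d_1(t)/2$. The eigenfunction expansion of $p_T$ and the Cauchy--Schwarz inequality show that $d_\infty(T)=\max_xp_T(x,x)-1$. This proves (\ref{eq:curved}). The choice $q=4t/T$ corresponds to $\kappa=0$, which is always allowed in (\ref{eq:curv}).

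For the remaining claims we use two standard estimates:
\begin{equation}\label{eq:decay}
d_\infty(T+s)\le d_\infty(T)\,d_1(s),\qquad d_\infty(T+s)\le e^{-\lambda s}d_\infty(T).
\end{equation}
The first follows from $p_{T+s}(x,y)-1=\int(p_s(x,z)-1)(p_T(z,y)-1)\,d\mu(z)$, and the second from the eigenfunction expansion. Let $t=\tau_1(\eps)$, so that $d_1(t)\le\eps\le1/4$.

For $T=5t$, inequality (\ref{eq:curved}) gives $d_\infty(5t)\le(8/7)^5-1<1$. Then $d_\infty(6t)\le\eps$ by (\ref{eq:decay}), which is (\ref{eq:six}).

For $T=4t+\sqrt{t/\lambda}$ it gives
\[
\ln d_\infty(T)\le(1+4\sqrt{\lambda t})\ln(8/7)\le\ln2+\sqrt{\lambda t},
\]
and (\ref{eq:gap}) follows from the second estimate in (\ref{eq:decay}).

If $\kappa>0$, take $T=2t+(2\ln7)/\kappa<2t+4/\kappa$. Then $b(T/2)\ge7b(t)$, so $q\le2/7$ and $d_\infty(T)\le(1-\eps/2)^{-7/5}-1$. The right-hand side is convex in $\eps$, vanishes at $0$, and is less than $1/4$ at $\eps=1/4$. It is therefore at most $\eps$, which proves (\ref{eq:positive}). \qed

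\begin{remark}
Since $d_1(t)^2\le d_\infty(2t)$, inequality (\ref{eq:positive}) gives
\[
\tfrac12\tau_\infty(\eps)-2/\kappa\le\tau_1(\eps)\le\tfrac12\tau_\infty(\eps^2).
\]
Thus under positive curvature the diagonal of the heat kernel locates the total variation mixing time up to an additive error. For the classical families of compact groups and symmetric spaces, the agreement of the $L^1$ and $L^2$ cutoff times was proved by M\'eliot \cite{mel14} using representation theory.
\end{remark}

\section{Related results: Sharpness and infinite dimension}\label{sect:related}

1. The leading constant in (\ref{eq:gap}) is optimal for the class of spaces considered.

\begin{proposition}
Let $X=[0,\ell]$ and $W(x)=2x+{\rm const}$. For fixed $\eps\le1/4$ we have $\lambda\tau_1(\eps)\to\infty$ and $\tau_\infty(\eps)/\tau_1(\eps)\to4$ as $\ell\to\infty$.
\end{proposition}

\proof The process is reflected Brownian motion with drift $-1$. Copies driven by the same noise stay ordered, and all have merged once the copy started at $\ell$ reaches $0$. Reflection at $\ell$ only hastens this. Hence $d_1(t)\le2Q((t-\ell)/\sqrt t)$, and so $\tau_1\le\ell+O(\sqrt\ell)$.

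The nonconstant Neumann eigenfunctions are $f(x)=e^x(\omega\cos\omega x-\sin\omega x)$ with $\omega=k\pi/\ell$, $k\ge1$, and their decay rates are $(1+\omega^2)/2$. In particular $\lambda\ge1/2$. We have
\[
f(\ell)^2=\omega^2e^{2\ell},\qquad\int f^2\,d\mu=\frac{\ell(1+\omega^2)}{1-e^{-2\ell}} .
\]
Keeping only the term $k=1$ in the expansion of $p_T(\ell,\ell)-1$, we get
\[
\ln d_\infty(T)\ge2\ell-\Big(1+\frac{\pi^2}{\ell^2}\Big)\frac T2-O(\ln\ell).
\]
Thus $\tau_\infty\ge4\ell-O(\ln\ell)$. Together with (\ref{eq:gap}), these two bounds force $\tau_1\sim\ell$ and $\tau_\infty\sim4\ell$. \qed

2. Bounds that do not involve the dimension pass to projective limits. Let $G$ be the projective limit of a sequence of compact connected Lie groups $G_k$ under surjective homomorphisms. Let $(\mu_t)$ be a convolution semigroup on $G$ whose image in each $G_k$ is the heat semigroup of a bi-invariant metric. This includes every nondegenerate symmetric Gaussian semigroup on the infinite-dimensional torus, whether or not it has product form. Such measures may be singular, absolutely continuous, or given by a continuous density. These properties are studied in \cite{ber76,ben01}; see also \cite{sal10}.

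\begin{proposition}
If $\mu_t$ is not singular with respect to the Haar measure of $G$, then $\mu_T$ has a continuous density for every $T>4t$. In particular, absolute continuity at all positive times implies a continuous density at all positive times.
\end{proposition}

\proof The total variation distance $\delta$ from $\mu_t$ to the Haar measure is less than $1$. Projections do not increase it, so $d_1(t)/2\le\delta$ on every $G_k$. The squared $L^2$ norm of the density on $G_k$ at time $T/2$ is $1+d_\infty(T)$, which by (\ref{eq:curved}) is at most $(1-\delta)^{-T/(T-4t)}$. Lifted to $G$, these densities form a martingale bounded in $L^2$. Its limit is a square integrable density of $\mu_{T/2}$. The convolution of this density with itself is continuous, and it is the density of $\mu_T$. \qed

\bigskip
\noindent{\Large\bf Appendix}
\medskip

Both arguments below are standard. They use Siegel's theorem \cite{sie45}: for $n\ge2$ there is a probability measure on lattices of covolume $v$ under which the mean of $\sum_{\bfx\in\Lambda\setminus\{0\}}f(\bfx)$ equals $v^{-1}\int f$ for every integrable $f$.

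\medskip\noindent{\sc A proof of Lemma \ref{lemma:random}.}
Take $v=\vol(B_r)$. Given $\bfz$, an error requires a nonzero lattice point within distance $\|\bfz\|$ of $\bfz$. The mean number of such points is $(\|\bfz\|/r)^n$. Hence the mean of $P_e$ is at most ${\sf E}\min(1,(\|\bfz\|/r)^n)$, and some lattice does at least this well. For that lattice, the mean of $|(\Lambda+\bfu)\cap B_\rho|$ over a uniform shift $\bfu$ is $\vol(B_\rho)/v=(\rho/r)^n$. Choose a shift for which the count is at least the mean. \qed

\noindent{\sc A proof of the claim in Remark \ref{remark:e}.}
Let $v=1$. Every such lattice has $p_T(0)\ge(2\pi T)^{-n/2}$, so $\tau_\infty(\eps)\ge(1+\eps)^{-2/n}/(2\pi)$.

Fix $\delta\in(0,1)$ and put $t=e^{2\delta}/(2\pi e)$. Let $g$ be the restriction of $\varphi_t$ to the set $\|\bfz\|^2\ge(1-\delta)nt$. Then $g\le e^{-\delta n/2}$, and $m=\int g$ tends to $1$. The periodization $G$ of $g$ satisfies
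\[
\int(G-m)^2\,d\mu=\sum_{\bfx\in\Lambda}(g*g)(\bfx)-m^2 .
\]
By Siegel's theorem the mean of the right-hand side is $\int g^2\le e^{-\delta n/2}$. Since $\|p_t-G\|_{L^1(\mu)}=1-m$, some lattice has $d_1(t)\le2(1-m)+e^{-\delta n/4}$, which is less than $\eps$ for large $n$. For these lattices $\tau_\infty(\eps)/\tau_1(\eps)\ge e^{1-2\delta}-o(1)$, and $\delta$ is arbitrary. \qed

\end{document}
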